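\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Lattice Aomoto polylogarithms and depth on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

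\begin{document}

\begin{abstract}
A lattice Aomoto polylogarithm is the sum, over the lattice points of a simplicial cone, of a monomial divided by a product of linear forms. Charlton, Radchenko and Rudenko conjectured that these series are rational combinations of multiple polylogarithms on a torus, and that they invert the truncated symbol map. We prove this conjecture in every dimension and weight.

We also show that Goncharov's depth conjecture has no analog on a torus. In each weight $n\geq4$ there is a combination of double polylogarithms with zero truncated cobracket that is not a combination of classical polylogarithms of monomials. Any expression of it through classical polylogarithms produces a nontrivial functional equation in weight $n-2$. Hence the depth conjecture implies that such equations exist in all weights.

The same elements show that, for complements of plane curves, the decomposition of the Chen Lie algebra along the resonance components can fail in arbitrarily high degree.
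\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Summary}

Charlton, Radchenko and Rudenko \cite{CRR} described the multiple polylogarithms of weight $n$ and depth $d$ on a $d$-dimensional torus, modulo lower depth and logarithms of the coordinates. Their \emph{truncated symbol} identifies this space with
\[\St(V)\otimes\St(V)\otimes\Sym^{n-d}V,\]
where $V=\QQ^d$ and $\St(V)$ is the Steinberg module.

The Steinberg module is generated by bases of $V$. One therefore expects a function attached to every pair of bases, while multiple polylogarithms account only for very special pairs. In \cite[\S1.1]{CRR} such functions were proposed, the \emph{lattice Aomoto polylogarithms}, and were conjectured to give the inverse of the truncated symbol. The evidence given there is an analog of the inverse map with values in distributions. We prove the conjecture. The proof is an algorithm, and it applies to any pointed rational polyhedral cone.

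Our second subject is Goncharov's depth conjecture \cite{Gon}. In its first case, it says that a combination of multiple polylogarithms with zero truncated cobracket is a combination of classical polylogarithms. We show that this fails in every weight $n\geq4$ if the arguments must remain monomials. We deduce that the conjecture contains another open problem, the existence of nontrivial functional equations for $\Li_n$ for all $n$. We neither prove nor disprove the depth conjecture itself.

\subsection{Lattice Aomoto polylogarithms}

\subsubsection{Definition}

Let $v=(v_1,\dots,v_d)$ and $w=(w_1,\dots,w_d)$ be bases of $V=\QQ^d$. Let $w^1,\dots,w^d$ be the basis dual to $w$, and put $C(v)=\RR_{>0}v_1+\dots+\RR_{>0}v_d$. For positive integers $\nn=(n_1,\dots,n_d)$ with sum $n$, define
\begin{equation}
\Li_\nn(v;w;x)=\frac{\sgn\det v}{\det w}\sum_{\nu\in C(v)\cap\ZZ^d}\frac{x^\nu}{w^1(\nu)^{n_1}\cdots w^d(\nu)^{n_d}},
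\label{eq:aomoto}
\end{equation}
where $x^\nu=x_1^{\nu_1}\cdots x_d^{\nu_d}$. Terms with zero denominator are omitted, so no condition on $v$ and $w$ is needed.

If $w$ is the standard basis and $v_i=w_i+\dots+w_d$, this is the multiple polylogarithm
\[\Li_\nn(x_1,\dots,x_d)=\sum_{0<m_1<\dots<m_d}\frac{x_1^{m_1}\cdots x_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}.\]

\subsubsection{Multiple polylogarithms on a torus}

Let $A$ be an integer $d\times d$ matrix with columns $a_1,\dots,a_d$ and $N=|\det A|>0$. For $k\leq d$ and $\nn=(n_1,\dots,n_k)$ with sum $n$, set
\begin{equation}
A\cdot\Li_\nn=N^{n-d-1}\sum_{y_1^N=x_1,\dots,y_d^N=x_d}\Li_\nn(y^{a_1},\dots,y^{a_k}).
\label{eq:push}
\end{equation}
We call this a \emph{pushforward} of weight $n$ and depth $k$. Fractional powers of the $x_i$ cancel in the sum, so it is a Laurent series in $x$.

The pushforwards of weight $n$ span the space $\LL_n(T_d)$ of \cite{CRR}. Its quotient by those of depth less than $d$ is denoted $\gr_d\LL_n(T_d)$. The truncated symbol $\ST$ is defined on this quotient (see \S\ref{sec:steinberg}).

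\subsubsection{The inverse of the truncated symbol}

Our main result is the conjecture of \cite[\S1.1]{CRR}.

\begin{thm}\label{thm:main}
Let $v,w$ be bases of $\QQ^d$, and let $n_1,\dots,n_d\geq1$ have sum $n$.
\begin{enumerate}[(a)]
\item The series $\Li_\nn(v;w;x)$ is a $\QQ$-linear combination of pushforwards of weight $n$ and depth at most $d$. This is an identity of Laurent series, all of which converge absolutely on a common nonempty open set.
\item For any identity of Laurent series of this form, the class of the combination in $\gr_d\LL_n(T_d)$ has truncated symbol
\[[v_1,\dots,v_d]\otimes[w_1,\dots,w_d]\otimes\prod_{j=1}^d\frac{w_j^{n_j-1}}{(n_j-1)!}.\]
\end{enumerate}
\end{thm}

Here is the output of the algorithm in a small case:
\[
\sum_{\nu_1,\nu_2>0}\frac{x_1^{\nu_1}x_2^{\nu_2}}{(\nu_1+\nu_2)(\nu_1+2\nu_2)}
=\begin{pmatrix}-2&2\\2&-1\end{pmatrix}\cdot\Li_{1,1}-\Li_{1,1}\Bigl(\frac{x_2}{x_1},\frac{x_1^2}{x_2}\Bigr)-\Li_2(x_1).
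\]

\subsubsection{General cones}

Part (a) is proved by induction on the dimension. The statement that supports the induction is the following. By a \emph{cone} we mean a rational polyhedral cone that is open in its linear span. It is \emph{pointed} if its closure contains no line.

\begin{thm}\label{thm:cones}
Let $C\subset\RR^d$ be a pointed cone of dimension $k\geq1$. Let $\ell_1,\dots,\ell_n$ be rational linear forms that vanish nowhere on $C$ and have no common zero in its span other than the origin. Then
\[\sum_{\nu\in C\cap\ZZ^d}\frac{x^\nu}{\ell_1(\nu)\cdots\ell_n(\nu)}\]
is a $\QQ$-linear combination of pushforwards of weight $n$ and depth at most $k$.
\end{thm}

The closest earlier result is due to Terasoma \cite{Ter}. He used integral representations to express convergent conical sums, twisted by characters of finite order, through cyclotomic multiple zeta values. Guo, Paycha and Zhang \cite{GPZ} studied the relations among such sums that come from subdividing cones. Theorem~\ref{thm:cones} concerns the functions, and controls their weight and depth.

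The matrices that our algorithm produces need not be unimodular. The integral conjecture of \cite[\S1.3]{CRR} is therefore not addressed here.

\subsection{Depth on a torus}

\subsubsection{The depth conjecture}

Let $\LLL(F)$ be the Lie coalgebra of formal multiple polylogarithms of a field $F$ \cite{CMRR}. It is spanned by correlators $\Cor(z_0,\dots,z_n)$. The \emph{truncated cobracket} $\bar\delta$ is the cobracket with all terms having a factor of weight 1 removed. Goncharov's conjecture, in the form of \cite[Conjecture 42]{CMRR}, reads:
\begin{equation}
\text{if $\xi\in\LLL_n(F)$ and $\bar\delta\xi=0$, then $\xi$ is a combination of elements $\Li_n(f)$, $f\in F^\times$.}
\tag{$\mathrm{G}_n$}
\end{equation}
It holds for $n\leq4$; see \cite{Gan16,GR}. Results in higher depth are in \cite{Rud,MR,Cha}.

\subsubsection{The elements $\xi_n$}

Let $n\geq4$, $M=(n-2)!$ and $F=\CC(x,y)$. Define
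\begin{equation}
\xi_n=\sum_{r=1}^{n-2}(-1)^r\binom{n-2}{r}r^{n-2}\sum_{a^r=x^M}\Cor(\underbrace{0,\dots,0}_{n-2},a,1,y^{-1})\in\LLL_n(F).
\label{eq:xi}
\end{equation}
Each correlator here has depth 2.

\begin{thm}\label{thm:xi}
We have $\bar\delta\xi_n=0$, but $\xi_n$ is not a combination of elements $\Li_n(cx^iy^j)$ with $c\in\CC^\times$ and $i,j\in\ZZ$.
\end{thm}

The idea of summing over roots and separating terms by a Vandermonde system is due to Charlton, Gangl, Radchenko and Rudenko \cite{CGRR}. They used it to find elements with a prescribed truncated cobracket. Formula \eqref{eq:xi} is the case where the prescribed value is zero. What we add is the study of its possible reductions to depth 1.

\subsubsection{Applications}

A \emph{functional equation} of weight $m\geq2$ is a formal $\QQ$-linear combination $\sum c_i[f_i]$ of nonconstant rational functions such that
\begin{equation}
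\sum c_i\,\lambda(f_i)^{m-2}\,f_i\wedge(1-f_i)=0\quad\text{in }\Lambda^2F^\times_\QQ
\label{eq:fe}
\end{equation}
for all homomorphisms $\lambda\colon F^\times\to\QQ$. By Zagier's criterion \cite{Zag}, the corresponding sum of single-valued $m$-logarithms is then constant.

The inversion and distribution relations exist in all weights, and their combinations are called \emph{trivial}. To our knowledge, nontrivial equations have been published only in weights up to 7 \cite{Gan13}. We call an equation \emph{split} if it is a sum of functional equations, each having pairwise algebraically dependent arguments. Trivial equations are split.

\begin{cly}\label{cly:fe}
Suppose that $\xi_n$ is a combination of elements $\Li_n(f)$ with $f\in\CC(x,y)^\times$. Then in weight $n-2$ there are a functional equation over $\CC(x,y)$ that is not split, and a nontrivial functional equation over $\CC(t)$.

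In particular, if $(\mathrm G_n)$ holds over $\CC(x,y)$ for all $n$, then the classical polylogarithms satisfy nontrivial functional equations in every weight.
\end{cly}

The second application is unconditional. Let $U$ be the complement of a plane curve and $H=H^1(U,\CC)$. View an element of $\Sym^{q-2}H\otimes\Lambda^2H$ as a polynomial 2-form on $H^*$. For a subspace $L\subset H$ put
\[P_q(L)=\bigl\{\text{closed forms in }\Sym^{q-2}L\otimes\ker\bigl(\Lambda^2L\to H^2(U,\CC)\bigr)\bigr\}.\]
The space $P_q(H)$ is dual to the degree $q$ part of the complexified Chen Lie algebra of $\pi_1(U)$ \cite{PS}. The components $L_t$ of the resonance variety are linear subspaces on which the cup product vanishes \cite{DPS}. They give a map
\[\iota_q\colon\bigoplus_tP_q(L_t)\to P_q(H).\]
Suciu's Chen ranks formula is the equality of the dimensions of the two sides. For hyperplane arrangements it was first predicted for all $q\geq4$, and later for large $q$; see \cite{CS}. Aprodu, Farkas, Raicu and Suciu \cite{AFRS} proved it from a degree linear in $\dim H$, when the resonance is strongly isotropic. We show that no absolute constant can serve as a threshold for the bijectivity of $\iota_q$.

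\begin{cly}\label{cly:chen}
Let $n\geq4$, and let $U_n$ be the complement in $\CC^2$ of the curve
\[xy(1-y)\prod_{r=0}^{n-2}(1-x^My^r)=0.\]
For $U_n$, either $\iota_n$ is not surjective or $\iota_{n-2}$ is not injective.
\end{cly}

This is a statement about the map. We do not show that the dimensions differ.

\section{Background: Steinberg modules and formal correlators}

\subsection{The truncated symbol}\label{sec:steinberg}

The Steinberg module $\St(V)$ is the top reduced homology of the Tits building. It is thus a subspace of the $\QQ$-vector space with basis the complete flags $\FFF=(F_1\subset\dots\subset F_d)$ in $V$. A basis $v$ gives the element $[v_1,\dots,v_d]=\sum_\FFF c_\FFF(v)\FFF$, where
\[c_\FFF(v)=\begin{cases}\sgn\pi&\text{if $F_i=\langle v_{\pi(1)},\dots,v_{\pi(i)}\rangle$ for all $i$, for some $\pi\in S_d$,}\\0&\text{otherwise.}\end{cases}\]
We use the following result. In it, integer matrices act on multiple polylogarithms by \eqref{eq:push}.

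\begin{thm}[{\cite[Theorem 2]{CRR}}]\label{thm:crr}
There is a unique isomorphism of $\GL_d(\QQ)$-modules
\[\ST\colon\gr_d\LL_n(T_d)\to\St(V)\otimes\St(V)\otimes\Sym^{n-d}V\]
that takes $\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)$ to
\[[e_d,e_d+e_{d-1},\dots,e_d+\dots+e_1]\otimes[e_d,\dots,e_1]\otimes\prod_j\frac{e_j^{n_j-1}}{(n_j-1)!},\]
where $e_1,\dots,e_d$ is the standard basis.
\end{thm}

\subsection{Formal correlators}

\subsubsection{Properties}

Let $F$ be a field containing $\CC$. We need these facts from \cite[\S2]{CMRR}.
\begin{enumerate}[(1)]
\item $\LLL_1(F)=F^\times_\QQ$. The element $\Cor(z_0,z_1)$ is $z_0-z_1$ if $z_0\neq z_1$, and is zero otherwise.
\item Correlators are cyclically symmetric. In weight at least 2 they are invariant under scaling, and they vanish if at most one entry is nonzero.
\item With indices modulo $m+1$ and $a\wedge b=a\otimes b-b\otimes a$, the cobracket is
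\begin{equation}
\delta\Cor(z_0,\dots,z_m)=\sum_{j=0}^m\sum_{i=1}^{m-1}\Cor(z_j,\dots,z_{j+i})\wedge\Cor(z_j,z_{j+i+1},\dots,z_{j+m}).
\label{eq:cobracket}
\end{equation}
\item If a combination of correlators over $F(t)$ of weight at least 2 has zero cobracket, then its specializations at $t=0$ and $t=1$ agree in $\LLL(F)$.
\end{enumerate}

\subsubsection{Classical polylogarithms}

The classical polylogarithm is $\Li_m(f)=-\Cor(1,0,\dots,0,f)$, with $m-1$ zeros. By \eqref{eq:cobracket}, $\delta\Li_m(f)=\Li_{m-1}(f)\wedge f$ for $m\geq2$. In particular $\delta\Li_2(f)=f\wedge(1-f)$.

The distribution relation
\begin{equation}
\sum_{\zeta^r=1}\Li_m(\zeta z)=r^{1-m}\Li_m(z^r)
\label{eq:dist}
\end{equation}
is clear for $m=1$. For $m\geq2$, replace $z$ by $tz$. The difference of the two sides has zero cobracket by induction and specializes to zero at $t=0$, so (4) applies.

\section{Expansion of conical series}

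\subsection{Definitions}

We work with the coefficients of the series, regarded as piecewise rational functions on $\RR^d$. Write $\one_C$ for the indicator function of a set $C$. A product $\one_CR$ is understood to be zero outside $C$.

Fix a rational linear form $h$. Let $r_1,\dots,r_k\in V$ be linearly independent, with $h(r_i)=1$. The \emph{standard function} of depth $k$ and weight $n_1+\dots+n_k$ is
\[
f^{n_1,\dots,n_k}_{r_1,\dots,r_k}(\nu)=
\begin{cases}
\displaystyle\prod_{i=1}^k(t_1+\dots+t_i)^{-n_i}&\text{if $\nu=\sum t_ir_i$ with all $t_i>0$,}\\
0&\text{otherwise.}
\end{cases}
\]
Note that the last partial sum $t_1+\dots+t_k$ equals $h(\nu)$.

\begin{lma}\label{lma:standard}
\begin{enumerate}[(a)]
\item The coefficient of $x^\nu$ in $A\cdot\Li_\nn$ is $N^{-1}\prod m_i^{-n_i}$ if $\nu=\sum_{i\leq k}m_ia_i$ with rational $0<m_1<\dots<m_k$. Otherwise it is zero.
\item If $f$ is a standard function, then $\sum_{\nu\in\ZZ^d}f(\nu)x^\nu$ is a rational multiple of a pushforward of the same weight and depth.
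\end{enumerate}
\end{lma}

\begin{proof}
(a) The sum of $y^\mu$ over all roots is $N^dx^{\mu/N}$ if $\mu\in N\ZZ^d$, and zero otherwise. Therefore
\[A\cdot\Li_\nn=N^{n-1}\sum\frac{x^\nu}{p_1^{n_1}\cdots p_k^{n_k}},\]
summed over integers $0<p_1<\dots<p_k$ for which $\nu=N^{-1}\sum p_ia_i$ lies in $\ZZ^d$. Since $NA^{-1}$ is an integer matrix, the integrality of the $p_i$ follows from that of $\nu$. Now put $m_i=p_i/N$.

(b) Put $u_i=r_i-r_{i+1}$, with $r_{k+1}=0$, and $m_i=t_1+\dots+t_i$. Then $\sum t_ir_i=\sum m_iu_i$. Choose an integer $b>0$ such that the vectors $a_i=bu_i$ are integral, and complete them to the columns of a nonsingular integer matrix $A$. By (a), the series is $Nb^{-n}A\cdot\Li_\nn$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cones}}

\subsubsection{Summary of the proof}

We prove an identity of functions on $\RR^d$, in which the lattice plays no role.

\begin{lma}\label{lma:expand}
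Let $C$ and $\ell_1,\dots,\ell_n$ be as in Theorem~\ref{thm:cones}, and let $E$ be the span of $C$. Suppose that $h>0$ on $\overline C\setminus\{0\}$. Then $\one_C/(\ell_1\cdots\ell_n)$ is a $\QQ$-linear combination of standard functions of weight $n$ whose vectors $r_i$ lie in $E$.
\end{lma}

We use induction on $k=\dim C$. If $k=1$, then $C=\RR_{>0}r$ with $h(r)=1$, and the function is a rational multiple of $f^n_r$. For $k\geq2$ there are three steps.
\begin{enumerate}[\it Step 1.]
\item Use partial fractions to make the fraction constant along some direction $r$, apart from a power of $h$.
\item Write $C$ as a signed sum of cones swept out by its faces in the direction $r$. This device is familiar from the decompositions of Lawrence and Varchenko.
\item Apply the inductive hypothesis on the faces.
\end{enumerate}
In these steps all linear forms are restricted to $E$.

\subsubsection{Step 1}

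We claim that $1/(\ell_1\cdots\ell_n)$ is a $\QQ$-linear combination of fractions
\begin{equation}
h^{-a}R,\qquad R=\prod_{j\in J}\ell_j^{-1},\qquad a=n-|J|\geq1,
\label{eq:reduced}
\end{equation}
in which the $\ell_j$, $j\in J$, span a hyperplane of $E^*$ that does not contain $h$.

Start with $J=\{1,\dots,n\}$. If the $\ell_j$ with $j\in J$ span $E^*$, choose a basis among them and write $h=\sum c_j\ell_j$ in this basis. Multiply the fraction by $1=\sum c_j\ell_j/h$. Each nonzero term has one index $j$ removed from $J$, and one more factor $h^{-1}$. Since $c_j\neq0$, the remaining forms together with $h$ still span $E^*$.

Repeat this on each term until its remaining forms no longer span $E^*$. They then span a hyperplane not containing $h$, which proves the claim. The set $J$ is nonempty because $k\geq2$.

From now on fix one fraction \eqref{eq:reduced}. There is a unique rational vector $r\in E$ with $h(r)=1$ and $\ell_j(r)=0$ for all $j\in J$. The function $R$ is constant on lines parallel to $r$, and it is finite on those which meet $C$.

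\subsubsection{Step 2}

A line parallel to $r$ meets $C$ in an open interval, possibly empty. The interval is bounded below, because $h>0$ on $C$ and $h(r)=1$. Let $\partial^-C$ be the set of lower endpoints of the nonempty intervals, and $\partial^+C$ the set of their finite upper endpoints.

Write $C=\{\nu\in E:g_i(\nu)>0\text{ for all }i\}$ with finitely many rational forms $g_i$. A boundary point $p$ lies in $\partial^-C$ exactly when $g_i(r)>0$ for every $g_i$ vanishing at $p$. It lies in $\partial^+C$ exactly when $g_i(r)<0$ for every such $g_i$. Hence both sets are unions of proper faces $\Gamma$, taken relatively open, and $r$ is not in the span of any of these faces. Checking on each line parallel to $r$, we obtain
\begin{equation}
\one_C=\sum_{\Gamma\subset\partial^-C}\one_{\Gamma+\RR_{>0}r}-\sum_{\Gamma\subset\partial^+C}\bigl(\one_{\Gamma+\RR_{>0}r}+\one_\Gamma\bigr).
\label{eq:sweep}
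\end{equation}

\subsubsection{Step 3}

Let $\Gamma$ be a face occurring in \eqref{eq:sweep}, and let $E_\Gamma$ be its span. Every point of $\Gamma$ lies on a line parallel to $r$ that meets $C$. So the $\ell_j$ with $j\in J$ vanish nowhere on $\Gamma$, and in particular $\Gamma\neq\{0\}$. Their common kernel in $E$ is $\RR r$, which meets $E_\Gamma$ only at the origin. The inductive hypothesis therefore writes $\one_\Gamma R$ as a combination of standard functions of weight $n-a$ with vectors in $E_\Gamma$.

For a function $g$ supported on $E_\Gamma$, define $g*r$ by
\[(g*r)(p+tr)=g(p)\qquad(p\in E_\Gamma,\ t>0),\]
and by zero elsewhere. This operation is linear in $g$, and $(\one_\Gamma R)*r=\one_{\Gamma+\RR_{>0}r}R$. For $r_1,\dots,r_j\in E_\Gamma$, the definition of the standard functions gives
\[
h^{-a}\bigl(f^{n_1,\dots,n_j}_{r_1,\dots,r_j}*r\bigr)=f^{n_1,\dots,n_j,a}_{r_1,\dots,r_j,r},
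\qquad
h^{-a}f^{n_1,\dots,n_j}_{r_1,\dots,r_j}=f^{n_1,\dots,n_{j-1},n_j+a}_{r_1,\dots,r_j}.
\]
Multiplying \eqref{eq:sweep} by $h^{-a}R$, we express $\one_Ch^{-a}R$ through standard functions of weight $n$ with vectors in $E$. This proves Lemma~\ref{lma:expand}.

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Since $C$ is pointed, some rational form $h$ is positive on $\overline C\setminus\{0\}$. Multiply the identity of Lemma~\ref{lma:expand} by $x^\nu$, sum over $\ZZ^d$, and apply Lemma~\ref{lma:standard}(b). The depths are at most $\dim E=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $h$ positive on $v_1,\dots,v_d$. Removing the hyperplanes $w^j=0$ cuts $C(v)$ into finitely many pointed cones of dimension $d$. Apply the preceding proof to each of them with this $h$, taking the form $w^j$ with multiplicity $n_j$.

Each series in the resulting identity is supported on a cone whose closure lies in $\{h>0\}\cup\{0\}$. Its coefficients are bounded, since the nonzero values of a rational form on $\ZZ^d$ are bounded away from zero. Thus all the series converge absolutely when the linear form $\nu\mapsto\log|x^\nu|$ is close enough to $-h$.
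\end{proof}

\section{The truncated symbol of a lattice Aomoto polylogarithm}

We now read the truncated symbol directly from the coefficients of a series. The cone gives the first Steinberg factor. The fraction gives the second factor and the polynomial, by means of iterated residues, as in the work of Szenes \cite{Sze} and Brion and Vergne \cite{BV}. Both lemmas below are of a standard kind. We include proofs in order to fix the signs.

\subsection{Cones and fractions along a flag}

Let $\FFF$ be a complete flag in $V$. Choose a basis $b$ with $F_i=\langle b_1,\dots,b_i\rangle$, and let $s_1,\dots,s_d$ be the corresponding coordinates. For another basis $u$ with dual basis $u^j$, let $p(j)$ be the least index $p$ with $u^j(b_p)\neq0$.

The map $p$ is a bijection exactly when $c_\FFF(u)\neq0$. Indeed, for $\pi\in S_d$, the condition $p=\pi^{-1}$ says that the matrix $(u^{\pi(i)}(b_l))$ is upper triangular. This means that $F_i=\langle u_{\pi(1)},\dots,u_{\pi(i)}\rangle$ for all $i$. In that case, taking the determinant gives
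\begin{equation}
\prod_ju^j(b_{p(j)})=c_\FFF(u)\,\frac{\det b}{\det u}.
\label{eq:det}
\end{equation}

\subsubsection{Cones}

Let $f$ be a finite sum of terms $\one_CR$, with $C$ a cone and $R$ a rational function. For $\varepsilon\in\{\pm1\}^d$ and small $\eta>0$, consider the open set
\[\Omega_\varepsilon=\{\varepsilon_is_i>0\text{ for all }i,\quad|s_{i+1}|<\eta|s_i|\text{ for }i<d\}.\]
Any given nonzero linear form has constant sign on it once $\eta$ is small. Hence $f$ agrees on $\Omega_\varepsilon$ with a single rational function $f_\varepsilon$. Put
\[\partial_\FFF f=\sgn(\det b)\sum_\varepsilon\varepsilon_1\cdots\varepsilon_d\,f_\varepsilon.\]
This vanishes if $f$ is supported on a finite union of hyperplanes.

\begin{lma}\label{lma:cone}
$\partial_\FFF(\one_{C(v)}R)=\sgn(\det v)\,c_\FFF(v)\,R$.
\end{lma}

\begin{proof}
The sign of $v^j$ on $\Omega_\varepsilon$ is $\varepsilon_{p(j)}\sgn v^j(b_{p(j)})$. If $p$ misses an index $i$, then $f_\varepsilon$ does not depend on $\varepsilon_i$, and both sides are zero. If $p$ is a bijection, then exactly one $\Omega_\varepsilon$ lies in $C(v)$, and the others are disjoint from it. For this $\varepsilon$, the product $\varepsilon_1\cdots\varepsilon_d$ is the sign of \eqref{eq:det} with $u=v$.
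\end{proof}

\subsubsection{Fractions}

Let $R$ be a homogeneous rational function and $\lambda\in V^*$. Expand $Re^\lambda$ in $\QQ((s_1))\cdots((s_d))$, that is, for $|s_1|\gg\dots\gg|s_d|$. Let $\Res_\FFF(R)(\lambda)$ be $\det b$ times the coefficient of $(s_1\cdots s_d)^{-1}$. This is a polynomial in $\lambda$, so $\Res_\FFF(R)\in\Sym V$.

\begin{lma}\label{lma:fraction}
We have
\[\Res_\FFF\Bigl(\frac{1}{\det w}\prod_j(w^j)^{-n_j}\Bigr)=c_\FFF(w)\prod_j\frac{w_j^{n_j-1}}{(n_j-1)!}.\]
\end{lma}

\begin{proof}
Write $\partial_{w_j}$ for the derivative in the direction $w_j$. Then
\[\prod_j(w^j)^{-n_j}=\prod_j\frac{(-\partial_{w_j})^{n_j-1}}{(n_j-1)!}\cdot\frac1{w^1\cdots w^d}.\]
The coefficient of $(s_1\cdots s_d)^{-1}$ in a derivative is zero. We may therefore move each $-\partial_{w_j}$ onto $e^\lambda$, where it becomes multiplication by $\lambda(w_j)$. This reduces the lemma to the case $n_1=\dots=n_d=1$. In that case, by homogeneity, we may replace $e^\lambda$ by 1.

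The expansion of $1/w^j$ is $(w^j(b_{p(j)})s_{p(j)})^{-1}$ times a power series with constant term 1 in the ratios $s_l/s_{p(j)}$, $l>p(j)$. Let $k_i$ be the number of $j$ with $p(j)>i$. The forms counted by $k_i$ are independent and vanish on $F_i$, so $k_i\leq d-i$.

Every monomial in the expansion of $1/(w^1\cdots w^d)$ has degree at least $-k_i$ in the variables $s_{i+1},\dots,s_d$. Only the leading monomial attains this bound for all $i$. Thus $(s_1\cdots s_d)^{-1}$ occurs only if $k_i=d-i$ for all $i$, which means that $p$ is a bijection. Its coefficient is then the inverse of \eqref{eq:det} with $u=w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Let $\sigma(v,w,\nn)$ be the tensor displayed in Theorem~\ref{thm:main}(b). For flags $\FFF,\GGG$, write $\sigma(v,w,\nn)_{\FFF,\GGG}\in\Sym^{n-d}V$ for its coefficient at $\FFF\otimes\GGG$. Let
\[\varphi_{v,w,\nn}=\frac{\sgn\det v}{\det w}\,\one_{C(v)}\prod_j(w^j)^{-n_j},\]
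extended by zero on the hyperplanes $w^j=0$, be the coefficient function of \eqref{eq:aomoto}. Lemmas~\ref{lma:cone} and~\ref{lma:fraction} give
\begin{equation}
\Res_\GGG(\partial_\FFF\varphi_{v,w,\nn})=\sigma(v,w,\nn)_{\FFF,\GGG}.
\label{eq:coordinate}
\end{equation}

Consider a pushforward $A\cdot\Li_{\mathbf m}$ of depth $d$, and put $a'_i=a_i+\dots+a_d$. Then $\det a'=\det A$, so by Lemma~\ref{lma:standard}(a) its coefficient function is $\varphi_{a',a,\mathbf m}$. By Theorem~\ref{thm:crr}, its truncated symbol is $\sigma(a',a,\mathbf m)$; the two signs from reversing the bases cancel. A pushforward of lower depth has its coefficient function supported on a hyperplane, and has class zero in $\gr_d\LL_n(T_d)$.

So for every pushforward, $\Res_\GGG\partial_\FFF$ of the coefficient function is the $(\FFF,\GGG)$-coefficient of the truncated symbol.

Now take any expression of $\Li_\nn(v;w;x)$ through pushforwards of weight $n$. It is a linear relation among the coefficient functions on $\ZZ^d$. They are all positively homogeneous of degree $-n$, so the relation holds on $\QQ^d$. Rational points are dense in each $\Omega_\varepsilon$, so the relation is preserved by $\partial_\FFF$. Apply $\Res_\GGG\partial_\FFF$ and use \eqref{eq:coordinate}. We find that the truncated symbol of the combination has the same coefficient as $\sigma(v,w,\nn)$ at every pair of flags. Hence the two are equal. \qed

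\section{Double polylogarithms with zero truncated cobracket}

Throughout this section $F=\CC(x,y)$ and $n\geq4$. Put
\[c_r=(-1)^r\binom{n-2}{r}r^{n-2},\qquad K_m(a)=\Cor(\underbrace{0,\dots,0}_{m-2},a,1,y^{-1}),\]
so that $\xi_n=\sum_rc_r\sum_{a^r=x^M}K_n(a)$. Each $a$ has the form $\zeta x^{M/r}$ with $\zeta^r=1$.

\subsection{Proof of Theorem~\ref{thm:xi}}

\subsubsection{The truncated cobracket}

Sort the terms of \eqref{eq:cobracket} for $K_n(a)$ by the entry $z_j$ common to both factors. If it is a zero, then one factor has at most one nonzero entry. If it is $a$ or $y^{-1}$, then one factor has weight 1 or has only one nonzero entry. None of these terms contributes to $\bar\delta$. The entry 1 gives
\[\bar\delta K_n(a)=\sum_{q=1}^{n-3}\Li_{n-1-q}(y)\wedge\Li_{q+1}(a).\]
By \eqref{eq:dist},
\[\bar\delta\xi_n=\sum_{q=1}^{n-3}\Bigl(\sum_{r=1}^{n-2}c_rr^{-q}\Bigr)\Li_{n-1-q}(y)\wedge\Li_{q+1}(x^M).\]
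Up to sign, the inner sum is the $(n-2)$-th finite difference at 0 of the polynomial $r^{n-2-q}$, whose degree lies between 1 and $n-3$. It is therefore zero, and $\bar\delta\xi_n=0$.

\subsubsection{The symbol}

Let $\lambda\colon F^\times\to\QQ$ be a homomorphism. Extend it by zero to the higher weights of $\LLL(F)$, and put $\delta_\lambda=(\mathrm{id}\otimes\lambda)\circ\delta$. For $m\geq3$, formula \eqref{eq:cobracket} gives
\begin{equation}
\delta_\lambda\Cor(z_0,\dots,z_m)=\sum_j\bigl(\lambda(z_j-z_{j+1})-\lambda(z_j-z_{j-1})\bigr)\Cor(z_0,\dots,\widehat{z_j},\dots,z_m),
\label{eq:derivative}
\end{equation}
with the convention $\lambda(0)=0$. For $\xi\in\LLL_n(F)$ define
\[S_\xi(\lambda)=\delta(\delta_\lambda^{n-2}\xi)\in\Lambda^2F^\times_\QQ.\]
This is a homogeneous polynomial of degree $n-2$ in $\lambda$. For example,
\begin{equation}
S_{\Li_n(f)}(\lambda)=\lambda(f)^{n-2}f\wedge(1-f).
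\label{eq:symbolLi}
\end{equation}

Call a homomorphism $\mu\colon F^\times\to\QQ$ \emph{transverse} if it vanishes on $\CC^\times$, $x$ and $y$. Write $\nabla_\mu$ for the derivative, with respect to $\lambda$, in the direction $\mu$. Let $D_1$ and $D_2$ be the irreducible curves $x^My=1$ and $y=1$. Define a linear form $\rho$ on $\Lambda^2F^\times_\QQ$ by
\[\rho(f\wedge g)=\ord_{D_1}(f)\ord_{D_2}(g)-\ord_{D_2}(f)\ord_{D_1}(g).\]

\begin{lma}\label{lma:symbol}
Let $S=S_{\xi_n}$.
\begin{enumerate}[(a)]
\item $\nabla_\mu^2S=0$ for every transverse $\mu$.
\item $\rho(S(\lambda))=-(n-2)\,\lambda(x^My)^{n-2}$.
\end{enumerate}
\end{lma}

\begin{proof}
For $m\geq3$, formula \eqref{eq:derivative} gives
\begin{align*}
\delta_\lambda K_m(a)={}&\lambda(ay)K_{m-1}(a)+\lambda(1-y)\Li_{m-1}(a)\\
&-\lambda\Bigl(\frac{1-a}{a}\Bigr)\Li_{m-1}(y)-\lambda\Bigl(\frac{1-y}{y(1-a)}\Bigr)\Li_{m-1}(ay).
\end{align*}
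Iterating this, we get
\begin{equation}
S_{K_n(a)}(\lambda)=\lambda(ay)^{n-2}\,\delta K_2(a)+\sum_{u\in\{a,y,ay\}}p_u(\lambda)\,u\wedge(1-u).
\label{eq:symbolK}
\end{equation}
Here each $p_u$ is a linear form in $\lambda$ times a polynomial in $\lambda(a)$ and $\lambda(y)$. A transverse $\mu$ vanishes on $a$ and $y$, which proves (a).

The form $\rho$ vanishes on any wedge with a monomial factor. Modulo such wedges,
\[\delta K_2(a)\equiv(1-a)\wedge(1-ay)+(1-y)\wedge(1-a)+(1-ay)\wedge(1-y).\]
Thus $\rho(\delta K_2(a))=\ord_{D_1}(1-ay)$. This is 1 for $r=1$, where $a=x^M$, and it is 0 for $r\geq2$. Since $c_1=-(n-2)$, we obtain (b).
\end{proof}

By \eqref{eq:symbolLi}, $\rho$ kills $S_{\Li_n(f)}$ whenever $f=cx^iy^j$. By Lemma~\ref{lma:symbol}(b), it does not kill $S_{\xi_n}$. This completes the proof of Theorem~\ref{thm:xi}. \qed

\subsection{Applications}

\subsubsection{Decompositions of the symbol}

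Let $\Bbbk$ be $\QQ$ or $\CC$, and put $\mathcal V=(F^\times/\CC^\times)\otimes\Bbbk$. Let $W\subset\mathcal V$ be the span of $x$ and $y$. Denote by $\bar S\in\Sym^{n-2}\mathcal V\otimes\Lambda^2\mathcal V$ the image of $S$. By Lemma~\ref{lma:symbol}, $\rho(\bar S)\neq0$, and $\nabla_\mu^2\bar S=0$ for every linear form $\mu$ on $\mathcal V$ that vanishes on $W$.

Call a subspace $L\subset\mathcal V$ \emph{isotropic} if $d\log f\wedge d\log g=0$ for all $f,g\in L$.

\begin{lma}\label{lma:key}
Suppose that $\bar S=\sum_ts_t$ is a finite sum, with $s_t\in\Sym^{n-2}L_t\otimes\Lambda^2L_t$ and each $L_t$ isotropic. Then $\nabla_\mu^2s_t\neq0$ for some $t$ and some $\mu$ vanishing on $W$.
\end{lma}

\begin{proof}
Assume the contrary. We show that $\rho(s_t)=0$ for all $t$, which contradicts $\rho(\bar S)\neq0$.

Suppose that $L_t\cap W=0$. Then every linear form on $L_t$ extends to one vanishing on $W$. So all second derivatives of $s_t$ vanish. Since $s_t$ is homogeneous of degree $n-2\geq2$, it is zero.

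Otherwise, choose a nonzero $u\in L_t\cap W$, and write $d\log u=\alpha\,dx/x+\beta\,dy/y$. For $g\in L_t$, the residue of $d\log g\wedge d\log u=0$ along $D_i$ gives
\[\ord_{D_i}(g)\cdot d\log u|_{D_i}=0.\]
The restrictions of $d\log u$ to $D_1$ and $D_2$ are $(\alpha-M\beta)\,dx/x$ and $\alpha\,dx/x$, and they are not both zero. So $\ord_{D_1}$ or $\ord_{D_2}$ vanishes on all of $L_t$, and $\rho(s_t)=0$.
\end{proof}

\subsubsection{Proofs of Corollaries~\ref{cly:fe} and~\ref{cly:chen}}

\begin{proof}[Proof of Corollary~\ref{cly:fe}]
Let $\xi_n=\sum b_i\Li_n(f_i)$. For a transverse $\mu$, put
\[\mathcal E_\mu=\sum b_i\,\mu(f_i)^2[f_i].\]
Constant arguments do not occur in this sum. Applying $\nabla_\mu^2$ to \eqref{eq:symbolLi} and using Lemma~\ref{lma:symbol}(a), we see that $\mathcal E_\mu$ satisfies \eqref{eq:fe} with $m=n-2$.

Algebraic dependence over $\CC$ is an equivalence relation on nonconstant functions. Group the nonconstant $f_i$ into classes, indexed by $t$. Take $\Bbbk=\QQ$. Let $L_t$ be spanned by the $f_i$ and $1-f_i$ of class $t$, and let $s_t$ be the contribution of that class to $\bar S$. Each $L_t$ is isotropic. By Lemma~\ref{lma:key}, for some $\mu$ and $t$ the part of $\mathcal E_\mu$ in class $t$ fails \eqref{eq:fe}, even modulo constants. In a split equation, the part in each class is itself a functional equation. So this $\mathcal E_\mu$ is not split.

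For the statement in one variable, refine the grouping according to the line spanned by $f_i$ in $\mathcal V$. The part of $\mathcal E_\mu$ belonging to some line fails \eqref{eq:fe} modulo constants. Now restrict all the functions to a general line in $\CC^2$. The irreducible factors of the $f_i$ and $1-f_i$ remain nonconstant and pairwise coprime, so restriction is injective on their span in $\mathcal V$. We obtain a functional equation in one variable in which the same part still fails \eqref{eq:fe}. It is nontrivial, because the arguments of any one inversion or distribution relation span a single line modulo constants.

The last assertion of the corollary follows from Theorem~\ref{thm:xi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cly:chen}]
Take $\Bbbk=\CC$, and identify $H=H^1(U_n,\CC)$ with the span in $\mathcal V$ of the units on $U_n$. Logarithmic forms inject into cohomology \cite{Del}. So a subspace of $H$ is isotropic exactly when the cup product vanishes on it.

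We first check that $\bar S\in P_n(H)$. All functions occurring in \eqref{eq:symbolK} are units on $U_n$. The wedges $u\wedge(1-u)$ and $\delta K_2(a)$ give the zero 2-form, so they lie in the kernel of the cup product.

It remains to see that $\bar S$ is closed. In the graded Lie algebra dual to $\LLL(F)$, let $I$ be the ideal of elements of weight at least 2. For $\alpha,\beta,\lambda$ of weight 1,
\[S(\lambda)(\alpha,\beta)=\bigl\langle\xi_n,[\dots[[\alpha,\beta],\lambda],\dots,\lambda]\bigr\rangle.\]
Since $\bar\delta\xi_n=0$, the element $\xi_n$ vanishes on $[I,I]$. Elements of weight 1 act on $I/[I,I]$ by commuting operators. Therefore
\[\nabla_\gamma S(\lambda)(\alpha,\beta)=(n-2)\bigl\langle\xi_n,[\dots[[[\alpha,\beta],\gamma],\lambda],\dots,\lambda]\bigr\rangle.\]
The cyclic sum over $\alpha,\beta,\gamma$ vanishes by the Jacobi identity, so $\bar S$ is closed.

Suppose now that $\iota_n$ is surjective. Then $\bar S=\sum s_t$ with $s_t\in P_n(L_t)$. Choose $\mu$ by Lemma~\ref{lma:key}. The forms $\nabla_\mu^2s_t$ are closed, so they lie in $P_{n-2}(L_t)$. They are not all zero, and their sum is $\nabla_\mu^2\bar S=0$. Hence $\iota_{n-2}$ is not injective.
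\end{proof}

\begin{thebibliography}{CMRR24}

\bibitem[AFRS25]{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu, \emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem[BV99]{BV} M.~Brion, M.~Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\bibitem[Cha24]{Cha} S.~Charlton, \emph{Symmetries of weight 6 multiple polylogarithms and Goncharov's Depth Conjecture}, arXiv:2405.13853.

\bibitem[CGRR22]{CGRR} S.~Charlton, H.~Gangl, D.~Radchenko, D.~Rudenko, \emph{On the Goncharov Depth Conjecture and polylogarithms of depth two}, arXiv:2210.11938.

\bibitem[CMRR24]{CMRR} S.~Charlton, A.~Matveiakin, D.~Radchenko, D.~Rudenko, \emph{The Hopf algebra of formal multiple polylogarithms}, arXiv:2411.15071.

\bibitem[CRR25]{CRR} S.~Charlton, D.~Radchenko, D.~Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202, version of February 2026.

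\bibitem[CS15]{CS} D.~Cohen, H.~Schenck, \emph{Chen ranks and resonance}, Adv. Math. 285 (2015).

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DPS09]{DPS} A.~Dimca, S.~Papadima, A.~Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009).

\bibitem[Gan13]{Gan13} H.~Gangl, \emph{Functional equations and ladders for polylogarithms}, Commun. Number Theory Phys. 7 (2013).

\bibitem[Gan16]{Gan16} H.~Gangl, \emph{Multiple polylogarithms in weight 4}, arXiv:1609.05557.

\bibitem[Gon01]{Gon} A.~Goncharov, \emph{Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.

\bibitem[GR18]{GR} A.~Goncharov, D.~Rudenko, \emph{Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$}, arXiv:1803.08585.

\bibitem[GPZ14]{GPZ} L.~Guo, S.~Paycha, B.~Zhang, \emph{Conical zeta values and their double subdivision relations}, Adv. Math. 252 (2014).

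\bibitem[MR22]{MR} A.~Matveiakin, D.~Rudenko, \emph{Cluster polylogarithms I: quadrangular polylogarithms}, arXiv:2208.01564.

\bibitem[PS04]{PS} S.~Papadima, A.~Suciu, \emph{Chen Lie algebras}, Int. Math. Res. Not. 2004, no.~21.

\bibitem[Rud20]{Rud} D.~Rudenko, \emph{On the Goncharov depth conjecture and a formula for volumes of orthoschemes}, arXiv:2012.05599.

\bibitem[Sze98]{Sze} A.~Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Int. Math. Res. Not. 1998, no.~18.

\bibitem[Ter04]{Ter} T.~Terasoma, \emph{Rational convex cones and cyclotomic multiple zeta values}, arXiv:math/0410306.

\bibitem[Zag91]{Zag} D.~Zagier, \emph{Polylogarithms, Dedekind zeta functions and the algebraic $K$-theory of fields}, in Arithmetic Algebraic Geometry, Progr. Math. 89, Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
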